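\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Frob}{\operatorname{Frob}}
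\newcommand{\cl}{\operatorname{cl}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\tG}{\widetilde G}
\newcommand{\tQ}{\widetilde Q}

\begin{document}

\begin{abstract}
P.~Hall showed in 1936 that the number of generating pairs of $\PSL_2(p)$ is a
polynomial in $p$ on each residue class modulo $40$. We determine the form that
this result takes in arbitrary rank. For every Lie type, the number of generating
$d$-tuples of the simple group over $\bF_p$ is a polynomial in $p$ on each
Frobenius class of primes of a fixed number field, uniformly in $d$. Over other
finite fields it is an alternating sum of such polynomials, indexed by the
subfields. We deduce this from a formula for the M\"obius function of the subgroup
lattice. Over prime fields, that function turns out to vanish outside a bounded
number of conjugacy classes of subgroups.
\end{abstract}

\title[Eulerian functions of groups of Lie type]
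{Complete reducibility and the Eulerian functions of finite groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}

\section{\bf Introduction}

Consider a finite group $S$ and an integer $d\ge 1$. The number of $d$-tuples that
generate $S$ is the {\it Eulerian function}
\begin{equation}\label{eqn:hall}
\varphi_d(S)=\sum_{H\le S}\mu(H,S)\,|H|^d ,
\end{equation}
where $\mu$ denotes the M\"obius function of the lattice of subgroups. The quotient
$\varphi_d(S)/|\Aut S|$ counts the normal subgroups of a free group of rank $d$ with
quotient $S$. For $d=2$ these correspond to the regular dessins with group $S$.

\medskip

In \cite{Ha36}, Hall established \eqref{eqn:hall} and computed both functions for
$\PSL_2(p)$. For instance, if $p>5$ then
$$
\varphi_2(\PSL_2(p))=|\PGL_2(p)|\,\Big(\tfrac14(p+1)(p^2-2p-1)-\epsilon\Big),
$$
where $\epsilon\in\{2,11,40,49\}$ depends only on $p$ modulo $40$. The problem of
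finding such formulas for other groups of Lie type has since been treated one family
at a time. It was solved for $\PSL_2(q)$ by Downs \cite{Do91}, for the Suzuki groups
by Downs and Jones \cite{DJ16}, for the small Ree groups by Pierro \cite{Pi16}, for
$\PSU_3(2^{2^n})$ by Zini \cite{Zi19}, and for $\PSL_3(2^{\ell})$, $\ell$ prime, by
Borello, Dalla Volta and Zini \cite{BDZ21}. In arbitrary rank one has the asymptotic
results of Kantor and Lubotzky \cite{KL90} and of Liebeck and Shalev \cite{LS95}. As
far as we know, not even the shape of an exact formula was known there.

\medskip

The computations in low rank go through a list of the intersections of maximal
subgroups. In higher rank these intersections include the stabilizers of arbitrary
configurations of subspaces, and they vary in continuous families (see Remarks
\ref{rem:final}). We show that all such families cancel out of the M\"obius
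function. What remains is governed by finitely many homogeneous spaces, whose points
can be counted.

\medskip

We now describe the contents of the paper. Fix a connected Dynkin diagram $X$ and an
automorphism $\sigma$ of $X$, possibly trivial. For a prime power $q=p^e$, let
$S(q)$ be the simple group of type $(X,\sigma)$ over $\bF_q$, and $G(q)$ its group
of inner-diagonal automorphisms. For example, these may be $\PSL_n(q)$ and
$\PGL_n(q)$. We call $p$ {\it special} if $(X,p)$ is $(B_2,2)$, $(F_4,2)$ or
$(G_2,3)$. These three cases are not treated here.

In the first section, we show that an alternating sum over flags of parabolic
subgroups vanishes on the subgroups that are not completely reducible. In the second
section, we invert this sum and obtain a formula for $\mu(H,S(q))$ in terms of
subgroups of the ambient algebraic group. It has the following consequence, where
$\nu(e)$ is the number of prime divisors of $e$.

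\begin{theorem} (See Theorem~\ref{thm:mobius} and Corollary~\ref{cor:bound}.)
There is a constant $c$, depending only on $X$, with the following property. If $p$
is not special, then the subgroups $H$ of $S=S(p^e)$ with $\mu(H,S)\ne0$ form at
most $c\,2^{\nu(e)}$ conjugacy classes, and
$$
|\mu(H,S)|\le c\,2^{\nu(e)}\,|N_S(H):H| .
$$
\end{theorem}

In the third section, we turn to the Eulerian functions. Over prime fields, our main
result reads as follows.

\begin{theorem} (See Corollary~\ref{cor:prime}.)
There exist a finite Galois extension $E/\bQ$ and, for each conjugacy class $C$ of
$\Gal(E/\bQ)$, finitely many polynomials $a_j,b_j\in\bQ[t]$ such that
$$
\varphi_d(S(p))=\sum_j a_j(p)\,b_j(p)^d\qquad\text{for all } d\ge1,
$$
whenever $p$ is a sufficiently large prime with $\Frob_p\in C$. Each $a_j$ and $b_j$
is a product of a constant, a power of $t$ and cyclotomic polynomials.
\end{theorem}

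In particular, the probability that $d$ random elements generate $S(p)$ is given
exactly by one of finitely many rational functions of $p$. For an arbitrary finite
field, the subfields enter through the classical M\"obius function.

\begin{theorem} (See Theorem~\ref{thm:main}.)
If $q=p^e$ is sufficiently large and $p$ is not special, then
$$
\varphi_d(S(q))=|G(q)|\sum_{m\mid e}\mu(m)\,\Phi_{m,d}(q^{1/m}).
$$
Here each function $\Phi_{m,d}$ is a polynomial on each part of a fixed finite
partition of the prime powers by Frobenius classes, and it is periodic in $m$.
\end{theorem}

We obtain a similar statement for the number of epimorphisms onto $S(p)$ from the
modular group, and from other free products (Theorem~\ref{thm:free}). We also show
that $\mu(1,S(p))/|S(p)|$ depends only on the Frobenius class of $p$, for large $p$.
We do not compute the polynomials for individual types, and we do not decide whether
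$E$ can always be taken abelian.

\medskip

For $\GL_n$, the use of an alternating sum over flags to isolate the semisimple
representations is due to Reineke \cite{Re06}. Mozgovoy and Reineke \cite{MR15}
applied it to count the absolutely irreducible representations of free groups. Our
version for reductive groups rests on Serre's description of complete reducibility
in terms of buildings \cite{Se05}. The other main ingredients are a countability
theorem of Martin \cite{Ma03} and the theorem of Larsen and Pink \cite{LP11} on
sufficiently general finite subgroups. Periodic polynomial formulas for the number
of points of a homogeneous variety are due to Brion and Peyre \cite{BP10}. We use
neither the classification of finite simple groups nor any list of maximal
subgroups.

\section{\bf Linear closure and complete reducibility}

\subsection{Frobenius maps}

Let $G$ be the split adjoint group of type $X$ over $\bZ$, and $\pi:\tG\to G$ its
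simply connected cover. The group $\Theta$ of automorphisms of $X$ acts on both by
means of a pinning. Over an algebraically closed field $k$, we identify algebraic
groups with their groups of $k$-points. We write $K^o$ for the neutral component of
$K$, and $\pi_0(K)=K/K^o$. We call $K$ reductive if $K^o$ is. For a statement
$\mathsf P$, the symbol $[\mathsf P]$ is $1$ if $\mathsf P$ holds and $0$ otherwise.

Let $k=\bar\bF_p$, and let $\Fr$ be the map that raises coordinates to the $p$-th
power. The group
$$
\cA=G\rtimes(\Theta\times\langle\Fr\rangle)
$$
acts on $G$ and on $\tG$, with $G$ acting by conjugation. The {\it degree} of
$g\tau\Fr^e\in\cA$ is $e$. The elements of degree $0$ are the automorphisms of the
algebraic group $G$. An element $F$ of degree $e>0$ will be called a {\it Frobenius
map}. It defines an $\bF_q$-structure on $G$, where $q=p^e$. By Lang's theorem,
$g\tau\Fr^e$ is conjugate under $G$ to $\tau\Fr^e$.

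We put $S_F=\pi(\tG^F)$. This is a normal subgroup of $G^F$ whose index is bounded
in terms of $X$. If $q>3$, it is simple and equal to the derived group of $G^F$. For
$F=\sigma\Fr^e$ we have $S_F=S(q)$ and $G^F=G(q)$. If $p$ is not special, an
endomorphism of $G$ is a Frobenius map as soon as one of its powers is (see
\cite[\S 11]{St68}). In these terms, the theorem of Larsen and Pink
\cite[Theorems 0.5 and 0.6]{LP11} gives the following.

\begin{theorem}\label{thm:LP}
There is a representation $V_0$ of $G$ over $\bZ$ with the following property. Let
$p$ be a non-special prime, and let $\Gamma\subset G(\bar\bF_p)$ be a finite subgroup
such that every $\Gamma$-stable subspace of $V_0\otimes\bar\bF_p$ is $G$-stable. Then
there is a Frobenius map $F$ such that $(G^F)^{\rm der}\subseteq\Gamma\subseteq G^F$.
\end{theorem}

\subsection{Linear closure}

Fix a representation $V$ of $G\rtimes\Theta$ over $\bZ$ which embeds $G$ as a closed
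subgroup of $\GL(V)$ and has $V_0$ as a direct summand for $G$. We use the same
letter for $V\otimes k$.

\begin{definition}
For a subgroup $\Gamma\subseteq G$, let $k\Gamma$ be its linear span in $\End(V)$.
The {\it linear closure} of $\Gamma$ is $\cl(\Gamma)=G\cap k\Gamma$. We say that
$\Gamma$ is {\it linearly closed} if $\cl(\Gamma)=\Gamma$, and {\it full} if
$\cl(\Gamma)=G$.
\end{definition}

As $k\Gamma$ is a unital subalgebra, $\cl(\Gamma)$ is a Zariski closed subgroup of
$G$. It is the smallest linearly closed subgroup containing $\Gamma$. The group
$G\rtimes\Theta$ acts linearly on $\End(V)$ by conjugation, and the automorphisms of
$k$ act semi-linearly. Hence all of them commute with $\cl$.

\begin{lemma}\label{lem:full}
Let $k=\bar\bF_p$.

{\rm (i)} There is $q_0>3$, depending only on $X$, such that $S_F$ is full for every
Frobenius map $F$ with $q\ge q_0$.

{\rm (ii)} If $\Gamma$ is full, the identity is the only element of $\cA$ of degree
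$0$ that fixes $\Gamma$ pointwise.
\end{lemma}

\begin{proof}
(i) We may assume that $F=\tau\Fr^e$. Embed $\tG\rtimes\Theta$ in some $\GL(W)$ over
$\bZ$. Then $F$ defines an $\bF_q$-structure on the vector space $\End(W)$. If $S_F$
is not full, some linear form on $\End(V)$ vanishes on $S_F$ but not on $G$. So
$\tG^F$ lies in a hypersurface of $\tG$, whose degree in $\End(W)$ is at most a
constant $D$ independent of $q$. That hypersurface contains at most $Dq^{\dim G-1}$
rational points of $\End(W)$. Since $|\tG^F|\ge(q-1)^{\dim G}$, this bounds $q$.

(ii) Such an element acts linearly on $\End(V)$, so it fixes $k\Gamma$ pointwise, and
$k\Gamma$ contains $G$.
\end{proof}

\subsection{Completely reducible subgroups}

Let $K$ be a closed reductive subgroup of $G$, not necessarily connected. For a
cocharacter $\lambda$ of $K$, let $P_\lambda(K)$ be the group of those $x\in K$ for
which $\lim_{t\to0}\lambda(t)x\lambda(t)^{-1}$ exists. Then $P=P_\lambda(K^o)$ is a
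parabolic subgroup of $K^o$, it is normal in $P_\lambda(K)$, and
$P_\lambda(K)=C_K(\lambda)\ltimes R_u(P)$.

\begin{lemma}\label{lem:par}
{\rm (i)} For every parabolic subgroup $P$ of $K^o$, there is $\lambda$ such that
$P=P_\lambda(K^o)$ and $N_K(P)=P_\lambda(K)$.

{\rm (ii)} A subgroup of $P_\lambda(K)$ normalizes a parabolic subgroup of $K^o$
opposite to $P=P_\lambda(K^o)$ if and only if it centralizes $u\lambda u^{-1}$ for
some $u\in R_u(P)$.

{\rm (iii)} If $K$ is linearly closed and $\Gamma\subseteq K$, then $\Gamma$ and
$\cl(\Gamma)$ normalize the same parabolic subgroups of $K^o$.
\end{lemma}

\begin{proof}
(i) Choose a maximal torus $T\subseteq P$, and let $\lambda$ be the sum of the coroots
of the roots of $R_u(P)$. Then $P=P_\lambda(K^o)$. The group $N_K(P)$ is generated by
$P$ and $N_K(P)\cap N_K(T)$. The latter permutes these coroots, and so fixes
$\lambda$. Thus $N_K(P)\subseteq P_\lambda(K)$, and the other inclusion is clear.

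(ii) The group $R_u(P)$ acts simply transitively on the parabolic subgroups opposite
to $P$, and $C_K(\lambda)$ normalizes $P_{-\lambda}(K^o)$. Hence the stabilizers in
$P_\lambda(K)$ of these parabolic subgroups are the groups $uC_K(\lambda)u^{-1}$.

(iii) By (i), $N_K(P)$ is the stabilizer in $K$ of the weight filtration of $V$
defined by $\lambda$. Moreover, $\cl(\Gamma)\subseteq K$, and $\Gamma$ and
$\cl(\Gamma)$ stabilize the same subspaces of $V$.
\end{proof}

A subgroup $\Gamma\subseteq K$ is {\it $K$-completely reducible}, or {\it $K$-cr}, if
every parabolic subgroup of $K^o$ normalized by $\Gamma$ has an opposite which is
normalized by $\Gamma$. By Lemma \ref{lem:par} (i) and (ii), this agrees with the
definition in \cite[\S 6]{BMR05}. We shall need three known facts.

\begin{theorem}\label{thm:cr}
{\rm (i)} A closed $K$-cr subgroup is reductive.

{\rm (ii)} The subgroup generated by $x_1,\ldots,x_n\in K$ is $K$-cr if and only if
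the orbit of $(x_1,\ldots,x_n)$ under simultaneous conjugation is closed in $K^n$.

{\rm (iii)} The closed $K$-cr subgroups form countably many $K$-conjugacy classes.
\end{theorem}

For (i) and (ii), see \cite[Theorem 3.1, Corollary 3.7 and \S 6.3]{BMR05}, where the
$K$-cr subgroups are identified with Richardson's strongly reductive subgroups.
Assertion (iii) is then \cite[Theorem 10.3]{Ma03}. In characteristic $0$ it is the
classical rigidity of reductive subgroups.

By a {\it flag} of $K$ we mean a chain $c$, possibly empty, of proper parabolic
subgroups of $K^o$. Its number of members is denoted by $|c|$. Suppose that
$k=\bar\bF_p$ and that $K$ is stable under a Frobenius map $F$. For any subgroup
$\Gamma\subseteq K$, put
$$
\chi_K(\Gamma)=\sum_c(-1)^{|c|},
$$
where $c$ runs over the finitely many flags of $K$ whose members are $F$-stable and
normalized by $\Gamma$. Note that $\chi_K(K)=1$. The main result of this section is
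the following.

\begin{proposition}\label{prop:vanish}
If $\Gamma\subseteq K^F$ is not $K$-cr, then $\chi_K(\Gamma)=0$.
\end{proposition}

\begin{proof}
Let $x\in K^n$ list the elements of $\Gamma$. By Theorem \ref{thm:cr} (ii), the orbit
$K\cdot x$ is not closed, and so neither is $K^o\cdot x$. The unique closed orbit $Y$
in the closure of $K^o\cdot x$ is $F$-stable. We apply Kempf's form of the
Hilbert--Mumford criterion over perfect fields \cite[Corollary 4.3]{Ke78}. It gives a
cocharacter $\lambda$ of $K^o$, defined over $\bF_q$, such that
$\lim_{t\to0}\lambda(t)\cdot x$ exists and lies in $Y$. In particular
$\Gamma\subseteq P_\lambda(K)$, so that $P=P_\lambda(K^o)$ is $F$-stable and
normalized by $\Gamma$.

We claim that $\Gamma$ normalizes no opposite of $P$. Otherwise, Lemma \ref{lem:par}
(ii) gives $u\in R_u(P)$ such that $\lambda$ fixes $u^{-1}\cdot x$. Then
$$
\lim_{t\to0}\lambda(t)\cdot x
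=\lim_{t\to0}\big(\lambda(t)u\lambda(t)^{-1}\big)\cdot(u^{-1}\cdot x)=u^{-1}\cdot x,
$$
which is not in $Y$. This proves the claim, which also shows that $P\ne K^o$.

We conclude by the argument of \cite[\S 2.2]{Se05}. Let $\Delta$ be the spherical
building whose simplices are the proper $F$-stable parabolic subgroups of $K^o$. The
group $\Gamma$ acts on $\Delta$ by isometries and fixes the barycenter $z$ of the
simplex $P$. By the claim, no point of $\Delta^\Gamma$ is opposite to $z$. So every
point of $\Delta^\Gamma$ is joined to $z$ by a unique geodesic. This geodesic lies in
$\Delta^\Gamma$ and depends continuously on its end point. Thus $\Delta^\Gamma$ is
contractible. Passing to the barycentric subdivision, we see that $-\chi_K(\Gamma)$ is
the reduced Euler characteristic of $\Delta^\Gamma$.
\end{proof}

\section{\bf The M\"obius function of a group of Lie type}

In this section, we write the condition that a subgroup be full as an alternating sum
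of inclusions into algebraic subgroups. The terms are indexed by the following
objects.

\begin{definition}
Let $K$ be a linearly closed reductive subgroup of $G$. A {\it tower} of $K$ is a
sequence
$$
\omega=(K_0,c_0,K_1,c_1,\ldots,K_r,c_r),\qquad r\ge0,
$$
where $K_0=K$, each $c_i$ is a flag of $K_i$, and each $K_{i+1}$ is a proper, linearly
closed, $K_i$-cr subgroup of $K_i$ that normalizes all members of $c_i$. We put
$$
\varepsilon(\omega)=(-1)^{r+|c_0|+\cdots+|c_r|},\qquad
Q_\omega=\{x\in K_r \mid x \text{ normalizes all members of } c_r\}.
$$
The set of towers of $K$ is denoted by $\Omega(K)$, and we write $\Omega=\Omega(G)$.
\end{definition}

All the $K_i$ are reductive by Theorem \ref{thm:cr} (i), and the dimensions of the
algebras $kK_i$ decrease strictly. The group $K$ acts on $\Omega(K)$ by conjugation,
and $Q_\omega$ fixes $\omega$. The group $\Theta$ and the automorphisms of $k$ also
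act on $\Omega$.

\begin{proposition}\label{prop:finite}
{\rm (i)} If $k$ is $\bar\bQ$ or $\bar\bF_p$, then $G$ has finitely many orbits on
$\Omega$.

{\rm (ii)} Choose representatives of the orbits over $\bar\bQ$, defined over a number
field $E$. For all but finitely many primes $\fp$ of $E$, their reductions modulo $\fp$
form a set of representatives of the orbits over $\bar\bF_p$.
\end{proposition}

\begin{proof}
(i) Let $K$ be linearly closed and reductive. We show in three steps that $K$ has
finitely many orbits on $\Omega(K)$.

{\it Step 1. The linearly closed $K$-cr subgroups form finitely many $K$-conjugacy
classes.} Put $n=(\dim V)^2$. Let $Y\subseteq K^n$ be the set of tuples $x$ whose
entries span a unital subalgebra of $\End(V)$ and generate a $K$-cr subgroup. Let
$L_x$ be the intersection of $G$ with that subalgebra. By Lemma \ref{lem:par} (iii),
the $L_x$ are exactly the subgroups in question. The parabolic subgroups of $K^o$, and
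the pairs of opposite ones, fall into finitely many conjugacy classes. Hence $Y$, and
the relation on $Y$ that $L_x$ and $L_y$ are $K$-conjugate, are defined by first-order
formulas over $k$. So they are constructible.

Extend scalars to an uncountable algebraically closed field. By Theorem \ref{thm:cr}
(iii), the relation has countably many classes. Over such a field, a countable cover
of a constructible set by constructible subsets has a finite subcover. So there are
finitely many classes, and the same holds over $k$.

{\it Step 2. The pairs $(c,L)$, where $L$ is as in Step 1 and $c$ is a flag of $K$
normalized by $L$, form finitely many $K$-orbits.} By Step 1 we may fix $L$. Choose a
maximal torus $T'$ of $C_K(L)$, and a maximal torus $T\supseteq T'$ of $K$. Let $P$ be
the smallest member of a non-empty flag $c$. By Lemma \ref{lem:par} (i) and (ii), we
have $P=P_\lambda(K^o)$ for a cocharacter $\lambda$ of $C_K(L)$. After conjugating by
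$C_K(L)$, we may assume that $\lambda$ takes values in $T'$. Then all members of $c$
contain $T$, which leaves finitely many possibilities.

{\it Step 3.} We argue by induction on $\dim kK$. The towers with $r=0$ are the flags
of $K$, and these form finitely many orbits. For the other towers, Step 2 allows us to
fix $(c_0,K_1)$. The stabilizer of this pair contains $K_1$, and by induction $K_1$ has
finitely many orbits on $\Omega(K_1)$.

(ii) Over $\bar\bQ$, the above induction involves finitely many groups $K$. For each
of them, it provides finite lists of representatives of the flags and of the pairs
$(c,L)$. We may enlarge $E$ so that all these subgroups are defined over $E$, and the
groups $K^o$ are split. After inverting finitely many primes, they extend to smooth
subgroup schemes of $G$. We may assume that the $K^o$ extend to split reductive group
schemes, together with their standard pairs of opposite parabolic subgroups.

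As in Step 1, the following assertions are then first-order sentences with parameters
in $E$: each listed pair has the required properties, and every pair with these
properties is $K$-conjugate to a listed one. The same goes for the assertion that two
given towers are, or are not, $G$-conjugate. By elimination of quantifiers, finitely
many such sentences that hold over $\bar\bQ$ remain true over $\bar\bF_p$ after
reduction modulo almost any $\fp$. Repeating Step 3 over $\bar\bF_p$ gives the result.
\end{proof}

From now on $k=\bar\bF_p$, unless stated otherwise. A Frobenius map $F$ stabilizes
only finitely many subspaces of $\End(V)$, and hence only finitely many linearly
closed subgroups. So if $K$ is $F$-stable, the set $\Omega(K)^F$ of $F$-stable towers
is finite.

\begin{proposition}\label{prop:inversion}
Let $F$ be a Frobenius map, and $K$ an $F$-stable, linearly closed, reductive subgroup
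of $G$. For every subgroup $\Gamma\subseteq G^F$, we have
$$
[\cl(\Gamma)=K]=\sum_{\omega\in\Omega(K)^F}\varepsilon(\omega)\,[\Gamma\subseteq Q_\omega].
$$
\end{proposition}

\begin{proof}
Both sides vanish unless $\Gamma\subseteq K$. In that case $L=\cl(\Gamma)$ is an
$F$-stable subgroup of $K$. By Lemma \ref{lem:par} (iii), we have
$\chi_K(\Gamma)=\chi_K(L)$, and $\Gamma$ is $K$-cr if and only if $L$ is.

We argue by induction on $\dim kK$. The towers with $r=0$ contribute $\chi_K(\Gamma)$.
We group the other towers according to $(c_0,K_1)$ and apply the induction hypothesis
to $K_1$. The right-hand side becomes
$$
\chi_K(\Gamma)-\sum_{K_1}\chi_K(K_1)\,[L=K_1],
$$
where $K_1$ runs over the proper, $F$-stable, linearly closed, $K$-cr subgroups of $K$.
If $L=K$, this equals $\chi_K(K)=1$. If $L\ne K$ and $L$ is $K$-cr, it equals
$\chi_K(\Gamma)-\chi_K(L)=0$. If $L$ is not $K$-cr, it equals $\chi_K(\Gamma)$, which
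is $0$ by Proposition \ref{prop:vanish}.
\end{proof}

It remains to account for the full subgroups that are defined over a subfield.

\begin{theorem}\label{thm:mobius}
Assume that $p$ is not special. Let $F$ be a Frobenius map with $q\ge q_0$, and put
$S=S_F$. For every subgroup $H\le S$, we have
$$
\mu(H,S)=\sum_{(m,F',\omega)}\mu(m)\,\varepsilon(\omega),
$$
where the sum runs over the triples with $m\ge1$, $F'\in\cA$ and $\omega\in\Omega$
such that
$$
F'^{\,m}=F,\qquad F'(\omega)=\omega,\qquad Q_\omega^{F'}\cap S=H .
$$
\end{theorem}

\begin{proof}
We first show that every subgroup $\Gamma\le S$ satisfies
\begin{equation}\label{eqn:subfield}
[\Gamma=S]=\sum_{m\ge1}\mu(m)\sum_{F'^{\,m}=F}[\Gamma\subseteq G^{F'}]\,[\Gamma\text{ is full}].
\end{equation}
If $\Gamma$ is not full, both sides vanish by Lemma \ref{lem:full} (i). So let
$\Gamma$ be full. By Lemma \ref{lem:full} (ii), the degree is injective on the
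pointwise stabilizer of $\Gamma$ in $\cA$. This stabilizer contains $F$. It is
therefore infinite cyclic, generated by a Frobenius map $F_\Gamma$, and
$F=F_\Gamma^{\,n}$ for some $n\ge1$. The right-hand side of \eqref{eqn:subfield} equals
$\sum_{m\mid n}\mu(m)=[n=1]$.

If $n>1$, the Sylow $p$-subgroups of $G^{F_\Gamma}$ are smaller than those of $S$, so
$\Gamma\ne S$. Suppose that $n=1$. Since $\Gamma$ is full, Theorem \ref{thm:LP} applies
to it. The Frobenius map given by that theorem fixes $\Gamma$ pointwise, and so equals
$F^j$ for some $j\ge1$. Then
$\Gamma\supseteq(G^{F^j})^{\rm der}\supseteq(G^F)^{\rm der}=S$. This proves
\eqref{eqn:subfield}.

Now expand each term of \eqref{eqn:subfield} by Proposition \ref{prop:inversion},
applied to $F'$ and $K=G$. If $f(H)$ denotes the sum in the theorem, we obtain
$$
\sum_{\Gamma\le H\le S}f(H)=[\Gamma=S]\qquad\text{for all }\Gamma\le S .
$$
These are the equations that define $\mu(\,\cdot\,,S)$.
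\end{proof}

\section{\bf The Eulerian functions}

In this section, we count the terms of Theorem \ref{thm:mobius}. We begin with the
terminology needed to describe their dependence on $q$.

\begin{definition}
A {\it Frobenius partition} of the set of prime powers is given by a finite Galois
extension $E/\bQ$, a finite set $\Sigma$ of primes containing those ramified in $E$,
and an integer $a\ge1$. If $p\notin\Sigma$, the part containing $p^e$ is labelled by
the conjugacy class of $\Frob_p^{\,e}$ in $\Gal(E/\bQ)$. If $p\in\Sigma$, it is
labelled by $p$ and the class of $e$ modulo $a$.

A polynomial in $\bQ[t]$ is {\it elementary} if it is a product of a non-zero constant,
a power of $t$ and cyclotomic polynomials.
\end{definition}

A Frobenius partition has finitely many parts, and by Chebotarev's theorem they are all
infinite. We shall use several times that a rational function over $\bQ$ which takes
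integer values at infinitely many integers is a polynomial.

Let $H$ be a connected linear algebraic group over $\bF_q$. By \cite[11.16]{St68}, the
order of $H(\bF_q)$ is an elementary polynomial in $q$. This polynomial depends only on
$\dim H$, the based root datum of $H/R_u(H)$, and the automorphism of finite order
through which Frobenius acts on that datum. We also recall a standard consequence of
Lang's theorem.

\begin{lemma}\label{lem:mass}
Let $F$ be a Frobenius map, $H$ an $F$-stable closed connected subgroup of $G$, and $Y$
an $F$-stable $H$-orbit in a set on which $\cA$ acts. Let $y\in Y$ have closed
stabilizer $N\subseteq H$, and choose $F_1\in HF$ fixing $y$. Let $f$ be an
$H$-invariant function on the pairs $(y',F')\in Y\times HF$ with $F'(y')=y'$. Then
$$
\frac1{|H^F|}\sum_{y'\in Y^F}f(y',F)
=\frac1{|\pi_0(N)|}\sum_{n}\frac{f(y,nF_1)}{|(N^o)^{nF_1}|},
$$
where $n$ runs over representatives of $\pi_0(N)$. Moreover, $H^F$ has at most
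$|\pi_0(N)|$ orbits on $Y^F$.
\end{lemma}

\begin{proof}
The group $H$ acts transitively on $HF$ by conjugation, and also on $Y$. So its orbits
on the above pairs correspond both to the $H^F$-orbits on $Y^F$ and to the $N$-orbits on
$NF_1$. By Lang's theorem for $N^o$, the latter correspond to the $F_1$-conjugacy
classes of $\pi_0(N)$. The stabilizer of $(y,nF_1)$ is an extension of the
$F_1$-centralizer of $n$ in $\pi_0(N)$ by $(N^o)^{nF_1}$. Thus both sides equal the sum,
over the orbits of pairs, of $f$ divided by the order of the stabilizer.
\end{proof}

Let $\tau\in\Theta$, $m\ge1$ and $s\in\bC$. For a prime power $t=p^e$, put
$F=\tau\Fr^e$ and
$$
\Psi_{\tau,m}(t,s)=\frac1{|G^F|}\sum_{\omega\in\Omega^F}
\varepsilon(\omega)\,\big|Q_\omega^F\cap S_{F^m}\big|^s .
$$

\begin{proposition}\label{prop:generic}
There exist a Frobenius partition and integers $B,M\ge1$, depending only on $X$, with
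the following properties.

{\rm (i)} For every Frobenius map $F$, the group $G^F$ has at most $B$ orbits on
$\Omega^F$.

{\rm (ii)} We have
$$
\Psi_{\tau,m}(t,s)=\sum_j\frac{b_j(t)^s}{n_j(t)}
$$
for a finite family of elementary polynomials $b_j,n_j$. This family depends only on
$\tau$, the part containing $t$, and the class of $m$ modulo $M$. On that part, the
$b_j(t)$ are positive integers.

{\rm (iii)} For every integer $d\ge1$, the function $\Psi_{\tau,m}(\,\cdot\,,d)$ is a
polynomial on each part.
\end{proposition}

\begin{proof}
{\it Step 1. The contribution of an orbit.} Let $\omega$ be a tower whose orbit is
$F$-stable. Let $N$ be its stabilizer in $G$, and choose $g\in G$ such that $gF$ fixes
$\omega$. Put $Q=Q_\omega$. By Lemma \ref{lem:mass}, the orbit contributes
\begin{equation}\label{eqn:orbit}
\frac{\varepsilon(\omega)}{|\pi_0(N)|}\sum_{F'}
\frac{|Q^{F'}\cap S_{F'^{\,m}}|^s}{|(N^o)^{F'}|}
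\end{equation}
to $\Psi_{\tau,m}(t,s)$. Here $F'=ngF$, and $n$ runs over representatives of
$\pi_0(N)$.

To compute the numerator, let $Z$ be the kernel of $\pi$ on $k$-points, and put
$$
\tQ=\pi^{-1}(Q),\qquad Z_m=\{z\in Z\mid zF(z)\cdots F^{m-1}(z)=1\}.
$$
The maps $F$ and $F'$ agree on $Z$. An element of $Q^{F'}$ lies in $S_{F'^{\,m}}$ if and
only if it has a lift fixed by $F'^{\,m}$, and it then has $|Z^{F^m}|$ such lifts. These
lifts are the $y\in\tQ$ with $F'(y)=yz$ for some $z\in Z_m$. For a given $z$, a
component $u$ of $\tQ$ contains no solution unless $F'(u)=uz$. In that case, Lang's
theorem shows that it contains $|(\tQ^o)^{F'}|$ solutions. This number equals
$|(Q^o)^{F'}|$, since the two connected groups are isogenous. Hence
\begin{equation}\label{eqn:order}
|Q^{F'}\cap S_{F'^{\,m}}|=\frac{|(Q^o)^{F'}|}{|Z^{F^m}|}\cdot
\#\{(u,z)\in\pi_0(\tQ)\times Z_m\mid F'(u)=uz\}.
\end{equation}
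Let $h$ be the index of connection of $X$, so that $|Z|\le h$. Then $Z_m$ and $Z^{F^m}$
depend on $m$ only modulo $M=(h!)^2$.

So \eqref{eqn:orbit} has the form required in (ii). For given $\omega$ and $m$ modulo
$M$, its polynomials are determined by the actions of the maps $F'$ on $Z$, on
$\pi_0(\tQ)$, and on the based root data of $N^o$ and $Q^o$. It remains to control these
actions, and to determine which orbits are $F$-stable.

\smallskip

{\it Step 2. Almost all primes.} Let $\omega_1,\ldots,\omega_l$ represent the orbits
over $\bar\bQ$, with associated groups $N_i$, $Q_i$, $\tQ_i$. Choose representatives of
$\pi_0(N_i)$ and of $\pi_0(\tQ_i)$. In each of the groups $N_i^o$ and $Q_i^o$, choose a
Borel subgroup and a maximal torus in it. Let $E_1/\bQ$ be a finite Galois extension over
which all these objects and the points of $Z$ are defined, and over which the tori split.

The finite group $\Theta\times\Gal(E_1/\bQ)$ permutes the orbits. For each $\gamma$ in
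this group and each $i$, choose $g_{\gamma,i}\in G(\bar\bQ)$ that carries
$\gamma(\omega_i)$ to the representative $\omega_{\gamma(i)}$ of its orbit. If
$\gamma(i)=i$ and $n$ is one of the representatives of $\pi_0(N_i)$, then
$\theta=n\,g_{\gamma,i}\,\gamma$ stabilizes $N_i$ and $Q_i$. Choose elements of $N_i^o$
and $Q_i^o$ that carry the images under $\theta$ of the chosen Borel subgroups and tori
back to the original ones. We have chosen finitely many elements, so they are all defined
over a finite Galois extension $E\supseteq E_1$ of $\bQ$.

For $\gamma\in\Theta\times\Gal(E/\bQ)$, we use the choices made for its restriction to
$E_1$. Then $\theta$ is a semi-linear automorphism of $G$ and $\tG$ over $E$. It acts on
$Z$, on $\pi_0(\tQ_i)$, and on the based root data of $N_i^o$ and $Q_i^o$.

Now spread out all these data over the integers of $E$, with a finite set $\Sigma$ of
rational primes inverted. We take $\Sigma$ so large that, for every prime $\fp$ of $E$
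above $p\notin\Sigma$, the following hold. The prime $p$ is unramified, and Proposition
\ref{prop:finite} (ii) applies. The reductions of $N_i$, $Q_i$, $\tQ_i$ are the groups
attached to the reduction of $\omega_i$. Reduction preserves $Z$, the dimensions, the
groups of components, the chosen Borel subgroups and tori, and the root data.

Let $t=p^e$ with $p\notin\Sigma$, and put $\gamma=(\tau,\Frob_\fp^{\,e})$. Reduction
modulo $\fp$ transforms the action of $\gamma$ into that of $F$. Hence the $i$-th orbit
over $\bar\bF_p$ is $F$-stable if and only if $\gamma(i)=i$. In that case we use the
reductions of $g_{\gamma,i}$ and $n$ in Step 1. The actions of $F'$ listed there are then
those of $\theta$. So the family $(b_j,n_j)$ depends only on $\gamma$ and on $m$ modulo
$M$. By the choice of $\fp$, we may take $\Frob_\fp^{\,e}$ to be a fixed representative of
its conjugacy class. Moreover, $G^F$ has at most $\sum_i|\pi_0(N_i)|$ orbits on
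$\Omega^F$, by Lemma \ref{lem:mass}.

\smallskip

{\it Step 3. The remaining primes.} Fix $p\in\Sigma$. By Proposition \ref{prop:finite}
(i), we can make the choices of Step 2 directly over $\bar\bF_p$. The role of $E$ is now
played by a finite field $\bF_{p^a}$, and no reduction is needed. The family $(b_j,n_j)$
then depends only on $\tau$, on $e$ modulo $a$, and on $m$ modulo $M$. The number of
orbits is again bounded. Since $\Sigma$ is finite, we may use the same $a$ for all
$p\in\Sigma$. This proves (i) and (ii).

\smallskip

{\it Step 4. Polynomiality.} By Proposition \ref{prop:inversion}, the number
$|G^F|\,\Psi_{\tau,m}(t,d)$ counts the $d$-tuples in $G^F\cap S_{F^m}$ that generate a
full subgroup. By Lemma \ref{lem:full} (ii), the group $G^F$ acts freely on these tuples
by conjugation. So $\Psi_{\tau,m}(t,d)$ is an integer. By (ii) it is a rational function
of $t$ on each part, and hence a polynomial.
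\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $q=p^e\ge q_0$, where $p$ is not special, and put $S=S(q)$. For all $s\in\bC$, we
have
$$
\sum_{H\le S}\mu(H,S)\,|H|^s
=|G(q)|\sum_{m\mid e}\mu(m)\sum_{\tau\in\Theta,\ \tau^m=\sigma}\Psi_{\tau,m}(q^{1/m},s).
$$
In particular, for all $d\ge1$,
$$
\varphi_d(S)=|G(q)|\sum_{m\mid e}\mu(m)\,\Phi_{m,d}(q^{1/m}),
\qquad\text{where}\quad
\Phi_{m,d}=\sum_{\tau^m=\sigma}\Psi_{\tau,m}(\,\cdot\,,d).
$$
The function $\Phi_{m,d}$ is a polynomial on each part of the Frobenius partition of
Proposition \ref{prop:generic}, and it depends on $m$ only modulo $6M$.
\end{theorem}

\begin{proof}
Put $F=\sigma\Fr^e$, and let $F'\in\cA$ satisfy $F'^{\,m}=F$. Then $m$ divides $e$, and
$F'=gF_0g^{-1}$ with $g\in G$, $F_0=\tau\Fr^{e/m}$ and $\tau^m=\sigma$. As $F_0^m=F$, the
equation $F'^{\,m}=F$ means that $g\in G^F$. Hence the $m$-th roots of $F$ with a given
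$\tau$ form one $G^F$-conjugacy class, of size $|G^F:G^{F_0}|$. Since $G^F$ normalizes
$S$, the first formula follows from Theorem \ref{thm:mobius}. The other assertions follow
from \eqref{eqn:hall} and Proposition \ref{prop:generic}, because $|\Theta|$ divides $6$.
\end{proof}

\begin{corollary}\label{cor:prime}
Let $E$ be the number field of the above Frobenius partition, and $C$ a conjugacy class
of $\Gal(E/\bQ)$. There are finitely many elementary polynomials $a_j,b_j$ and an integer
$\mu_C$ such that, for all sufficiently large primes $p$ with $\Frob_p\in C$,
$$
\sum_{H\le S(p)}\mu(H,S(p))\,|H|^s=\sum_j a_j(p)\,b_j(p)^s\qquad\text{for all } s\in\bC,
$$
and $\mu(1,S(p))=\mu_C\,|S(p)|$.
\end{corollary}

\begin{proof}
Take $e=1$ in Theorem \ref{thm:main}, and put $a_j(p)=|G(p)|/n_j(p)$. By
\eqref{eqn:orbit}, this is a fixed rational multiple of the index of a subgroup. So $a_j$
is a polynomial. It divides an elementary polynomial, and is therefore elementary.

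Comparing the coefficients of $1^s$, we see that for large $p$ the number $\mu(1,S(p))$ is
the sum of those $a_j(p)$ for which $b_j$ is the constant $1$. We have
$|S(p)|=|G(p)|/|Z^F|$, and $|Z^F|$ depends only on $C$. So $\mu(1,S(p))/|S(p)|$ is a
constant times a sum of terms $1/n_j(p)$, and it has a limit as $p\to\infty$. It is an
integer, because the order of a perfect group divides its M\"obius number \cite{KT84}.
Hence it is constant for large $p$.
\end{proof}

\begin{corollary}\label{cor:bound}
There is a constant $c$, depending only on $X$, with the following property. If $p$ is
not special and $S=S(p^e)$, then the subgroups with $\mu(H,S)\ne0$ form at most
$c\,2^{\nu(e)}$ conjugacy classes, and $|\mu(H,S)|\le c\,2^{\nu(e)}|N_S(H):H|$.
\end{corollary}

\begin{proof}
We may assume that $p^e\ge q_0$. Put $F=\sigma\Fr^e$, and consider the triples
$(m,F',\omega)$ with $m$ squarefree, $F'^{\,m}=F$ and $\omega\in\Omega^{F'}$. By the proof
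of Theorem \ref{thm:main} and Proposition \ref{prop:generic} (i), they form at most
$2^{\nu(e)}|\Theta|B$ orbits under $G^F$. The map that sends a triple to
$H=Q_\omega^{F'}\cap S$ is equivariant, and $H$ fixes the triple. So each orbit contains at
most $|N_{G^F}(H):H|$ triples with a given $H$. Since $|G^F:S|$ is bounded, both
assertions follow from Theorem \ref{thm:mobius}.
\end{proof}

The same method counts generating tuples with prescribed orders. For $\PSL_2(q)$ and the
modular group $\bZ/2*\bZ/3$, this was the application given in \cite{Do91}.

\begin{theorem}\label{thm:free}
Let $\Lambda$ be the free product of finite groups $A_1,\ldots,A_u$ and a free group of
rank $d\ge0$. There is a finite Galois extension of $\bQ$ such that, for sufficiently
large primes $p$ in a given Frobenius class, the number of epimorphisms $\Lambda\to S(p)$
is a polynomial in $p$.
\end{theorem}

\begin{proof}
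Put $F=\sigma\Fr$ and $H_\omega=Q_\omega^F\cap S_F$. By M\"obius inversion and Theorem
\ref{thm:mobius}, the number of epimorphisms is
$$
\sum_{\omega\in\Omega^F}\varepsilon(\omega)\,|H_\omega|^d\prod_{v=1}^u|\Hom(A_v,H_\omega)| .
$$
We apply Lemma \ref{lem:mass} as in the proof of Proposition \ref{prop:generic}, and keep
the notation of that proof. Fix a finite group $A$, one of the groups $Q=Q_i$, and a map
$\theta$ with reduction $F'$. It suffices to show that, after enlarging $E$, the number
$|\Hom(A,Q^{F'}\cap S_{F'})|$ is a rational function of $p$ that depends only on $\theta$.
Indeed, the total is then an integer-valued rational function on each Frobenius class.

Over $\bar\bQ$, the group $Q^o$ has finitely many orbits on $\Hom(A,Q)$, since
$H^1(A,\operatorname{Lie}Q)=0$ for every homomorphism. As in Proposition
\ref{prop:finite} (ii), representatives $\rho$ of these orbits reduce to representatives
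in all large characteristics. Let $C_\rho$ be the centralizer of $\rho$ in $Q^o$. By Lemma
\ref{lem:mass} with $H=Q^o$, an $F'$-stable orbit contributes
$$
\frac{|(Q^o)^{F'}|}{|\pi_0(C_\rho)|}\sum_{F''}
\frac{[\rho(A)\subseteq S_{F''}]}{|(C_\rho^o)^{F''}|},
$$
where $F''$ runs over the elements of $Q^oF'$ that fix $\rho$, modulo $C_\rho^o$. Each term
is determined by the action of $F''$ on the based root datum of $C_\rho^o$ and on the finite
group $\pi^{-1}(\rho(A))$. Add the points of these finite groups, and the groups $C_\rho$,
to the data of Step 2 in the proof of Proposition \ref{prop:generic}. That step then shows
that the set of $F'$-stable orbits and the above actions depend only on $\theta$.
\end{proof}

\begin{remarks}\label{rem:final}
{\rm (i)} The first bound of Corollary \ref{cor:bound} fails for arbitrary intersections
of maximal subgroups. Write $\bF_p^8=U\oplus U'$ with $U=U'=\bF_p^4$, and let
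$W\subset\Hom(U,U')$ be a plane of diagonal matrices. Consider the common stabilizer in
$\GL_8(p)$ of all subspaces of $U'$ and all subspaces $\bF_pv+Wv$, $v\in U$. Its elements
have scalar diagonal blocks. Testing on the coordinate vectors and on their sum shows that
the off-diagonal block runs over $W$. So the corresponding intersection of maximal
subgroups of $\PSL_8(p)$ has $1+W$ as its unique Sylow $p$-subgroup. For general $W$ the
rank drops at four points of $\bP(W)$, and their cross-ratio is a conjugacy invariant up
to reordering. This gives at least $(p-2)/6$ conjugacy classes.

\medskip

{\rm (ii)} Dividing the sum in Corollary \ref{cor:prime} by $|S(p)|^s$ gives the
Dirichlet polynomial $P(S(p),s)$, whose reciprocal is the probabilistic zeta function. By
a theorem of Bouc (see \cite{Br00}), the reduced Euler characteristic of the poset of
cosets of proper subgroups is $-P(S(p),-1)$. For large $p$, it is therefore a polynomial
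in $p$ on each Frobenius class.

\medskip

{\rm (iii)} When $E$ can be taken abelian, the Frobenius classes of primes are unions of
residue classes, as in Hall's formula. Our field $E$ contains the fields of definition of
certain conjugacy classes of finite subgroups of $G(\bar\bQ)$, and the proof gives no
reason for these to be abelian. We do not know whether $\varphi_d(S(p))$ is a polynomial
on residue classes for every Lie type.
\end{remarks}

\end{document}
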